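\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2cm,footskip=1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hb}{H_b^0}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\dbarG}{\bar\partial_{b,X_G}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of CR quantization and reduction]
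{A Short Proof that Quantization Commutes with Embeddable CR Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hsiao--Huang--Ma--Marinescu that the
CR Guillemin--Sternberg map is an isomorphism at every real Sobolev order when
the reduction is nonempty, embeddable, and of real dimension at least three.
Like the original proof, it starts from the Fredholm theorem of
Hsiao--Ma--Marinescu. The lift of a generic reduced CR function is written as a
single global fraction. We show only that this fraction is a bounded weak
solution of the CR equations with the right trace, and the constancy of the
index does the rest. The conductor ideal and its nonvanishing, previously
obtained from the Szeg\H{o} singularity or from peak functions, are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

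Let a compact Lie group $G$ act on a compact Cauchy--Riemann (CR) manifold $X$,
with zero moment level $Y$ and reduction $X_G=Y/G$. An invariant CR function on
$X$ restricts to $Y$ and thereby defines a CR function on $X_G$.
Hsiao--Huang--Ma--Marinescu \cite[Theorem~1.2]{HHMM} recently proved that, under
natural hypotheses, this correspondence is bijective on the whole Sobolev
scale. We give a shorter and more elementary proof of their theorem, with the
same hypotheses and all of its conclusions.

The simplification comes from asking less of the lift. In \cite{HHMM} the lift
is constructed as a smooth function, and most of the work goes into finding, at
each point of $Y$, a denominator that does not vanish there. We allow the
denominator to vanish on $Y$ and construct the lift only in $L^2$. One fraction
then serves on all of $X$.

The problem originates with Guillemin--Sternberg \cite{GS82}, who treated
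holomorphic sections of a positive line bundle. Its symplectic index version was
established in general by Meinrenken \cite{Meinrenken98} and, analytically, by
Tian--Zhang \cite{TZ98}. On CR manifolds, Hsiao--Ma--Marinescu \cite{HMM} showed
that the canonical map is Fredholm, with a loss of $\frac14\dim G$ derivatives.
Their theorem is the analytic input of \cite{HHMM} and of this paper, and we do
not reprove it. The remaining task is to remove a finite-dimensional defect, and
this is not formal. For instance, the smooth CR functions on $S^3$ whose
holomorphic extension has a critical point at the origin form a unital
subalgebra of codimension two.

Our argument runs as follows. Let $b$ be a smooth CR function on $X_G$. By
perturbation we may suppose that $\re b$ is a Morse function. A dimension count
gives a nonconstant polynomial $q$ such that $q(b)$ and $bq(b)$ have lifts $Q$
and $P$. The maximum principle yields
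\[
 q(P/Q)=Q,
\]
so $P/Q$ is bounded. Its singular set is too small to affect a first-order
equation, and hence $P/Q$ is an invariant $L^2$ CR function. Its image agrees
with $b$ after multiplication by $q(b)$, and this factor can be cancelled.

Several ingredients are borrowed. Passing from a finite-dimensional obstruction
to a polynomial in the given function, and then to a bounded quotient, is a
classical device in Hartogs extension. It goes back at least to Andreotti--Hill
\cite{AH72}; compare \cite{KR65}, and see \cite[\S~6]{Feklistov} for a recent
account. Analogues for graded rings of sections appear in \cite[\S~4.3]{HHMM}
and in Galasso \cite[Proposition~1.1]{Galasso}. From \cite{HHMM} we take the use
of multiplicativity and of a polynomial relation to bound quotients of lifts,
the holomorphic description of invariant CR functions off $Y$, and the closing
index and idempotent arguments. The maximum principle is used there in the case
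$Y=\varnothing$. Our contribution is the passage to weak lifts of generic
functions; Section~\ref{subsec:comparison} lists the steps that it removes.

We turn to the precise statement. Let $(X,T^{1,0}X)$ be a compact connected
orientable smooth CR manifold of hypersurface type and real dimension
$2n+1\ge3$. Denote by $HX$ the Levi distribution and by $J$ its complex
structure. Choose a real one-form $\omega_0$ with kernel $HX$; the Levi form is
$\frac12d\omega_0(\cdot,J\cdot)$ on $HX$. Let $G$ be a compact, possibly
disconnected, Lie group of dimension $d$ acting on $X$. For $\xi$ in its Lie
algebra $\mathfrak g$, let $\xi_X$ be the induced vector field. The moment map
$\mu:X\to\mathfrak g^*$ and the reduction are given by
\[
 \langle\mu,\xi\rangle=\omega_0(\xi_X),\qquad Y=\mu^{-1}(0),\qquad
 \pi:Y\longrightarrow X_G=Y/G.
\]

\begin{assumption}\label{ass}
Both $J$ and $\omega_0$ are $G$-invariant, $G$ acts freely on $Y$, and either
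\begin{enumerate}
\item[(i)] $n\ge2$ and the Levi form is positive definite near $Y$, or
\item[(ii)] $n=1$, the Levi form is positive definite everywhere, and $\dbarb$
on functions has closed range in $L^2$.
\end{enumerate}
\end{assumption}

For $s\in\RR$, let $\Hb(X)^G_s$ be the space of $G$-invariant CR distributions
in the ordinary Sobolev space $H^s(X)$. Let $\Hb(X_G)_s$ be the space of CR
distributions in $H^s(X_G)$. Their Hilbert norms are written $\norm{\cdot}_s$
and $\norm{\cdot}_{X_G,s}$. Let $\cC$ be the algebra of smooth invariant CR
functions on $X$, and $\cB$ the algebra of smooth CR functions on $X_G$. The
canonical map is the unital homomorphism
\begin{equation}\label{eq:sigma}
 \sigma_G:\cC\longrightarrow\cB,\qquad (\sigma_Gu)\circ\pi=u|_Y.
\end{equation}

\begin{theorem}[Hsiao--Huang--Ma--Marinescu]\label{thm:main}
Under Assumption~\ref{ass}, suppose that $Y\ne\varnothing$, that
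$\dim_\RR X_G\ge3$, and that $\dbarG$ on functions has closed range in $L^2$.
Then, for each $s\in\RR$, the map $\sigma_G$ extends uniquely to a continuous
map
\begin{equation}\label{eq:sigma-s}
 \sigma_{G,s}:\Hb(X)^G_s\longrightarrow\Hb(X_G)_{s-d/4}.
\end{equation}
This extension is bijective, and for some $C_s\ge1$,
\begin{equation}\label{eq:estimate}
 C_s^{-1}\norm u_s\le\norm{\sigma_{G,s}u}_{X_G,s-d/4}\le C_s\norm u_s,
 \qquad u\in\Hb(X)^G_s.
\end{equation}
Furthermore, $\sigma_G:\cC\to\cB$ is an isomorphism of unital Fr\'echet
algebras, and $X_G$ is connected.
\end{theorem}

Section~\ref{sec:prelim} states the results we import and describes invariant CR
functions away from $Y$. Section~\ref{sec:proof} contains the proof. The
hypotheses of Theorem~\ref{thm:main} are assumed from now on.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

We quote two substantial results, both of which are also used in \cite{HHMM}:
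the CR embedding theorem and the Fredholm theorem.

\subsection{The CR reduction and its embedding}

By \cite[\S~2.3]{HMM}, $Y$ is a compact submanifold of codimension $d$, the map
$\pi$ is a principal bundle, and $X_G$ is a strictly pseudoconvex CR manifold of
dimension $2(n-d)+1$ for which \eqref{eq:sigma} is well defined.

A compact strictly pseudoconvex CR manifold of dimension at least three on which
$\dbarb$ has closed range admits a smooth CR embedding in some $\CC^N$; see
\cite{BdM75,Burns79,Kohn86} and \cite[\S~2.4]{HMM}. Applying this to each
component of $X_G$ and translating the images apart, we obtain an embedding
\begin{equation}\label{eq:embedding}
 (w_1,\ldots,w_N):X_G\hookrightarrow\CC^N,\qquad w_j\in\cB.
\end{equation}

\subsection{The Fredholm theorem}

\begin{theorem}[Hsiao--Ma--Marinescu {\cite[Theorem~1.2 and
Corollary~5.2]{HMM}}]\label{thm:HMM}
For every $s\in\RR$ the following hold.
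\begin{enumerate}
\item[(a)] $\cC$ is dense in $\Hb(X)^G_s$, and $\sigma_G$ extends to a bounded
Fredholm operator \eqref{eq:sigma-s}.
\item[(b)] $\Ker\sigma_{G,s}\subset\cC$, and the orthogonal complement of
$\Ran\sigma_{G,s}$ in $\Hb(X_G)_{s-d/4}$ is contained in $\cB$.
\item[(c)] The index of $\sigma_{G,s}$ does not depend on $s$.
\end{enumerate}
\end{theorem}

The arXiv preprint of \cite{HMM} is worded for connected groups. We use the
journal version for compact $G$, as it is quoted in \cite[\S~2.3]{HHMM}.

By the density in (a), the extensions are unique, and $\sigma_{G,t}$ is the
restriction of $\sigma_{G,s}$ whenever $t\ge s$. Since $H^{n+2}(X)$ embeds
continuously in $\mathscr C^1(X)$, density also gives
\begin{equation}\label{eq:literal}
 (\sigma_{G,0}f)\circ\pi=f|_Y\qquad\text{for }f\in\Hb(X)^G_{n+2}.
\end{equation}

\subsection{Invariant CR functions away from the zero level}

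We need only the following part of the Baouendi--Rothschild--Tr\`eves normal
form \cite{BRT}; compare \cite[\S~3.4]{HHMM}.

\begin{lemma}[Holomorphic charts]\label{lem:charts}
Each point of $X\setminus Y$ has a chart $V\times I$, with $V$ a ball in $\CC^n$
and $I$ an open interval, in which every invariant CR function of class
$\mathscr C^1$ is a holomorphic function of $z\in V$ alone.
\end{lemma}

\begin{proof}
Where $\mu\ne0$, some $\xi_X$ is transverse to $HX$. Take a small flow box
$V\times I$ with $\xi_X=\partial_\theta$. The projection to $V$ maps each fiber
of $HX$ isomorphically onto a tangent space of $V$. As the flow preserves $HX$
and $J$, this transports $J$ to an almost complex structure on $V$. Its
$(0,1)$-fields lift to sections of $T^{0,1}X$, so they are closed under
brackets. By the Newlander--Nirenberg theorem we may shrink $V$ to a ball in
$\CC^n$. An invariant function is independent of $\theta$, and its CR equations
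are the Cauchy--Riemann equations on $V$.
\end{proof}

\section{Bijectivity of the canonical map}\label{sec:proof}

Section~\ref{subsec:max} proves injectivity. Section~\ref{subsec:division} gives
two elementary lemmas on division, one on $X$ and one on $X_G$. They are used in
Section~\ref{subsec:onto} to prove surjectivity at order zero, from which the
theorem follows in Section~\ref{subsec:end}.

\subsection{Injectivity via the maximum principle}\label{subsec:max}

\begin{proposition}[Maximum principle]\label{prop:max}
Every invariant CR function $f\in\mathscr C^1(X)$ satisfies
$\max_X|f|=\max_Y|f|$. In particular, $\sigma_{G,s}$ is injective for all $s$.
\end{proposition}

\begin{proof}
Let $|f|$ be maximal at $x_0$, and suppose that the closed set $\{f=f(x_0)\}$
misses $Y$. Then it is open, by Lemma~\ref{lem:charts} and the maximum modulus
principle. So it is all of $X$, which is absurd because $Y\ne\varnothing$. The
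second assertion follows from the first and Theorem~\ref{thm:HMM}(b).
\end{proof}

\subsection{Division by a function with zeros}\label{subsec:division}

The first lemma rests on the standard cutoff argument for removable
singularities of bounded solutions; see Harvey--Polking \cite{HP70}.

\begin{lemma}[Bounded quotients]\label{lem:quotient}
Let $d\ge1$, and let $P,Q\in\mathscr C^1(X)$ be invariant CR functions with
$Q\ne0$ almost everywhere on the manifold $Y$. Put $u=P/Q$ where $Q\ne0$, and
$u=0$ elsewhere. If $u$ is bounded, then $u\in\Hb(X)^G_0$.
\end{lemma}

\begin{proof}
The function $u$ is invariant and lies in $L^2$. It is $\mathscr C^1$ and CR
outside the compact set $E$, the topological boundary of $\{Q=0\}$.

The $2n$-dimensional Hausdorff measure of $E$ is zero. Indeed, $E\cap Y$ is a
null set in a manifold of dimension $2n+1-d\le2n$. In a chart of
Lemma~\ref{lem:charts}, either $Q\equiv0$ and $E$ misses the chart, or the zero
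set of $Q$ is $A\times I$ with $A\subsetneq V$ analytic, and has Hausdorff
dimension at most $2n-1$. Countably many such charts cover $X\setminus Y$.

For small $\varepsilon>0$, we can therefore cover $E$ by finitely many open
Riemannian balls $B(x_j,r_j)$ with $\sum r_j^{2n}<\varepsilon$. Choose smooth
$\chi_j:X\to[0,1]$ equal to $0$ on $B(x_j,r_j)$ and to $1$ outside
$B(x_j,2r_j)$, with $|d\chi_j|\le C/r_j$. Since $\dim X=2n+1$, the product
$\chi=\prod\chi_j$ satisfies
\[
 \norm{1-\chi}_{L^1}+\norm{d\chi}_{L^1}\le C'\sum r_j^{2n}<C'\varepsilon,
\]
with $C'$ independent of $\varepsilon$. As $u$ is bounded, $\chi u\to u$ and
$\dbarb(\chi u)=u\,\dbarb\chi\to0$ in $L^1$ when $\varepsilon\to0$. Hence
$\dbarb u=0$ in the sense of distributions.
\end{proof}

Call a smooth function \emph{nowhere flat} if its Taylor series is nonzero at
every point. The second lemma is an elementary relative of Tr\`eves's theorem
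that the support of a CR distribution is a union of CR orbits \cite{Treves92}.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $v$ be a CR distribution on $X_G$. If $cv=0$ for a nowhere flat function
$c\in\mathscr C^\infty(X_G)$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the ideal of smooth functions vanishing on $\supp v$, and let
$f\in\cJ$. Then $f^kv=0$ once $k$ exceeds the order of $v$
\cite[Theorem~2.3.3]{Hormander}. For a smooth section $L$ of $T^{0,1}X_G$ we
have
\[
 L(f^jv)=j\,(Lf)\,f^{j-1}v,\qquad j\ge1.
\]
Descending from $j=k$ to $j=1$ shows that $v=0$ on the open set $\{Lf\ne0\}$.
Thus $Lf\in\cJ$.

Since $\cJ$ is closed under conjugation, it is also preserved by $\overline L$,
and hence by $[L,\overline L]$. Fields of these three kinds span $\CC TX_G$,
because $X_G$ is strictly pseudoconvex of dimension at least three. So every
smooth vector field preserves $\cJ$. Now $c\in\cJ$, so all derivatives of $c$
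vanish on $\supp v$. This forces $\supp v=\varnothing$.
\end{proof}

\subsection{Surjectivity at order zero}\label{subsec:onto}

\begin{proposition}[Weak lifts]\label{prop:onto}
Every $b\in\cB$ belongs to $\Ran\sigma_{G,0}$.
\end{proposition}

\begin{proof}
If $d=0$, then $Y=X$ and $b\circ\pi$ is a lift. Assume $d\ge1$.

\emph{Reduction to generic functions.}
By Sard's theorem, a smooth real function on a submanifold of Euclidean space
becomes a Morse function after adding almost any linear form
\cite[Chapter~1, \S~7]{GP}. Thus, by \eqref{eq:embedding},
$\re(b+\sum a_jw_j)$ is Morse for almost every $a\in\CC^N$. The range of
$\sigma_{G,0}$ is closed, so we may assume that $\re b$ is itself Morse.

For each $\lambda\in\CC$, the function $b-\lambda$ then vanishes to order at
most two at any point. Its zeros lie in a level set of $\re b$, which has
measure zero. Factoring into linear terms, we see that for every nonzero
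$q\in\CC[t]$,
\begin{equation}\label{eq:generic}
 q(b)\text{ is nowhere flat, and is nonzero almost everywhere on }X_G.
\end{equation}

\emph{Construction of the lift.}
The cokernel of $\sigma_{G,n+2}$ is finite-dimensional. Requiring $q(b)$ and
$bq(b)$ to lie in $\Ran\sigma_{G,n+2}$ therefore imposes finitely many linear
conditions on $q\in\CC[t]$. Choose a solution $q(t)=\sum_{j=0}^k\gamma_jt^j$
with $k\ge1$ and $\gamma_k=1$. By \eqref{eq:literal} there are
$P,Q\in\Hb(X)^G_{n+2}\subset\mathscr C^1(X)$ with
\[
 Q|_Y=q(b)\circ\pi,\qquad P|_Y=(bq(b))\circ\pi.
\]
Consider the identity
\begin{equation}\label{eq:key}
 \sum_{j=0}^k\gamma_jP^jQ^{k-j}=Q^{k+1}.
\end{equation}
On $Y$ both sides equal $q(b)^{k+1}\circ\pi$, so it holds on $X$ by
Proposition~\ref{prop:max}.

Put $u=P/Q$ where $Q\ne0$, and $u=0$ elsewhere. Where $Q\ne0$, \eqref{eq:key}
says that $q(u)=Q$. Since $Q$ is bounded and $q$ is nonconstant, $u$ is bounded.
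By \eqref{eq:generic}, $Q\ne0$ almost everywhere on $Y$, so
Lemma~\ref{lem:quotient} gives $u\in\Hb(X)^G_0$. Where $Q=0$, \eqref{eq:key}
gives $P=0$. Hence $Qu=P$ on all of $X$.

\emph{Identification of the image.}
Take $u_\nu\in\cC$ with $u_\nu\to u$ in $L^2$. Then $Qu_\nu\in\Hb(X)^G_{n+2}$,
so \eqref{eq:literal} gives
\[
 \sigma_{G,0}(Qu_\nu)=q(b)\,\sigma_{G,0}u_\nu.
\]
Since $Qu_\nu\to P$ in $L^2$ and $q(b)$ is smooth, we may pass to the limit in
distributions and obtain $bq(b)=q(b)\,\sigma_{G,0}u$. The CR distribution
$\sigma_{G,0}u-b$ is thus annihilated by $q(b)$. It vanishes by
\eqref{eq:generic} and Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: all Sobolev orders}
\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The range of $\sigma_{G,0}$ is closed. By Proposition~\ref{prop:onto} and
Theorem~\ref{thm:HMM}(b), it contains its own orthogonal complement, so
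$\sigma_{G,0}$ is onto. Every $\sigma_{G,s}$ is injective by
Proposition~\ref{prop:max}. The index is therefore zero at $s=0$, hence at every
$s$ by Theorem~\ref{thm:HMM}(c). So every $\sigma_{G,s}$ is bijective, and the
open mapping theorem gives \eqref{eq:estimate}.

The maps $\sigma_{G,s}$ are injective and restrict to one another. For
$b\in\cB$, the distribution $\sigma_{G,s}^{-1}b$ is consequently independent of
$s$, and hence smooth. Thus the homomorphism $\sigma_G:\cC\to\cB$ is bijective.
The Sobolev norms define the $\mathscr C^\infty$ topologies, so
\eqref{eq:estimate} makes it a homeomorphism.

Finally, the only idempotents of $\cC$ are $0$ and $1$, since $X$ is connected.
The same is then true of $\cB$. The indicator function of a component of $X_G$
is an idempotent of $\cB$, so $X_G$ has a single component.
\end{proof}

\subsection{Comparison with the conductor argument}\label{subsec:comparison}

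Three parts of the proof in \cite[\S~3]{HHMM} have dropped out.
\begin{enumerate}
\item The description of the smooth range \cite[\S~3.1]{HHMM} is unnecessary,
because $P$ and $Q$ need only be of class $\mathscr C^1$.
\item The conductor is not introduced, and so there is no need to show that it
has no common zero. That step required either the asymptotics of the Szeg\H{o}
kernel along a curve or the construction of global peak functions
\cite[\S\S~3.2--3.3]{HHMM}. Here a Morse perturbation and the two lemmas of
Section~\ref{subsec:division} make the zeros of the denominator harmless.
\item The empty-interior lemma, the local holomorphic extensions, and their
gluing \cite[\S~3.5]{HHMM} are not required, since one formula defines the lift
on all of $X$.
\end{enumerate}
Proposition~\ref{prop:max} shows in addition that $\sigma_G:\cC\to\cB$ is an
isometry for the supremum norms.

\end{document}
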